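\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\bx{{\bf x}}
\def\one{{\bf 1}}
\def\qed{\hfill$\blacksquare$}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{On bounded remainder sets for digital sequences and Larcher's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S\subseteq[0,1)^s$ has bounded remainder for a sequence if it contains $N\lambda(S)+O(1)$ of the first $N$ terms. Levin showed that, for a uniformly distributed digital Kronecker sequence in base $b$, the box $[0,\gamma_1)\times\dots\times[0,\gamma_s)$ has this property exactly when all $\gamma_i$ are $b$-adic rationals. Larcher's conjecture asserts the same for all digital $(t,s)$-sequences.

We settle this conjecture. It holds for every uniformly distributed digital sequence if the digits of the index are identified with field elements in the natural way. For $b$ even or $b=3$ it holds with any identification. It fails for a digital $(1,2)$-sequence over $\FF_5$, and we find exactly the identifications for which it holds. With the natural identification, a bounded remainder box in any position has $b$-adic rational side lengths. For digital Kronecker sequences we also give a tiling criterion for Jordan measurable sets, determine all bounded remainder boxes, and prove a sharp lower bound for the growth of the remainder.
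\end{abstract}

\section{Introduction}

\head{1.1. Discrepancy function.}
For a sequence $(\bx_n)_{n\ge0}$ in the unit cube and a set $S\subseteq[0,1)^s$ of Lebesgue measure $\lambda(S)$, put
$$
\Delta(S;M,N)=\sum_{M\le n<N}\big(\one_S(\bx_n)-\lambda(S)\big).
$$
A {\it box} is a set $\prod_{i=1}^s[\alpha_i,\beta_i)$ with $0\le\alpha_i<\beta_i\le1$. It is {\it anchored} if all $\alpha_i$ are zero. It is an {\it elementary interval} in base $b$ if each side has the form $[ab^{-d},(a+1)b^{-d})$ with integers $a,d$. We call a real number {\it $b$-adic} if it lies in $\ZZ[1/b]$, and we write $\langle x\rangle$ for the distance from $x$ to $\ZZ$.

\head{1.2. Digital sequences.}
Let $R$ be a finite ring with $b\ge2$ elements. The main case is $R=\FF_b$. Let $\ZZ_b=\{0,\dots,b-1\}$. Fix matrices $(c^{(i)}_{j,r})_{j\ge1,r\ge0}$ over $R$ for $1\le i\le s$, bijections $\psi_r:\ZZ_b\to R$ with $\psi_r(0)=0$, and bijections $\eta_{i,j}:R\to\ZZ_b$. For $n=\sum_r a_r(n)b^r$ with $a_r(n)\in\ZZ_b$, set
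\begin{equation}\label{def}
y^{(i)}_{n,j}=\sum_{r\ge0}c^{(i)}_{j,r}\psi_r(a_r(n)),\qquad
x^{(i)}_n=\sum_{j\ge1}\eta_{i,j}(y^{(i)}_{n,j})\,b^{-j}.
\end{equation}
The points $\bx_n=(x_n^{(1)},\dots,x_n^{(s)})$ form a {\it digital sequence} (see [Ni], [DiPi]). We write (\ref{def}) as $\bx_n=\eta(\Phi(n))$, where $\Phi(n)=(y^{(i)}_{n,j})_{i,j}$ is an element of the compact group $G=(R^{\NN})^s$.

We use the usual truncation convention: when testing membership in a box, a coordinate whose digits end in $b-1,b-1,\dots$ is regarded as lying just to the left of its value. We have a {\it $(t,s)$-sequence} if, for all $m\ge t$ and $A\ge0$, each elementary interval of volume $b^{t-m}$ contains exactly $b^t$ of the terms with $Ab^m\le n<(A+1)b^m$.

For $R=\FF_b$, put $n(z)=\sum_r\psi_r(a_r(n))z^r$. A {\it digital Kronecker sequence} is obtained by fixing $L_1,\dots,L_s\in\FF_b((z^{-1}))$ and letting $y^{(i)}_{n,j}$ be the coefficient of $z^{-j}$ in $n(z)L_i$.

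\head{Theorem A} ([LaNi, Theorem 1]). {\it Such a sequence is uniformly distributed precisely when $1,L_1,\dots,L_s$ are linearly independent over $\FF_b[z]$.}

\head{1.3. Bounded remainder sets.}
\head{Definition 1.} {\it We call $S$ a {\sf bounded remainder set} (BRS) for $(\bx_n)_{n\ge0}$ if $\sup_N|\Delta(S;0,N)|<\infty$.}
\medskip

For an irrational rotation of the circle, the bounded remainder intervals were found by Hecke, Ostrowski and Kesten. Grepstad and Lev [GrLe] described the Jordan measurable bounded remainder sets for rotations of the torus. Hellekalek treated the van der Corput and Halton sequences; see [He], and see [FKP, \S2.6] for further one-dimensional results. The closest earlier result is due to Levin.

\head{Theorem B} ([Le1]). {\it For a uniformly distributed digital Kronecker sequence, an anchored box is a BRS precisely when all its side lengths are $b$-adic.}
\medskip

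Larcher's conjecture [La, p.~215], in the form quoted in [Le1] and [Le2], states that Theorem B holds for every digital $(t,s)$-sequence in base $b$.

Levin's proof applies to other digital sequences under two additional hypotheses. Distinct terms must differ in every coordinate, and the subsequences $(\bx_{b^mn})_n$ must realize long initial digit patterns without exception. In [Le2] he obtained the conclusion for a class of generalized Niederreiter sequences and for certain sequences from function fields. The second hypothesis fails if some matrix row has only finitely many nonzero entries, as happens for Faure's sequence.

The answer to the conjecture turns out to depend on the bijections $\psi_r$. Define a permutation $\pi_r$ of $R\setminus\{0\}$ by
\begin{equation}\label{pi}
\pi_r(\psi_r(a))=\psi_r(a-1)-\psi_r(b-1),\qquad 1\le a\le b-1,
\end{equation}
and consider the condition
\begin{equation}\label{odd}
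\pi_r\ \mbox{has a cycle of odd length for infinitely many}\ r.
\end{equation}
We call $\psi_r$ {\it natural} in two cases: $R=\ZZ/b\ZZ$ and $\psi_r(a)=a$; or $R=\FF_{p^\kappa}$ and $\psi_r(\sum_l d_lp^l)=\sum_l d_l\theta_l$ for $0\le d_l<p$, where $(\theta_l)$ is a basis over $\FF_p$. Then $\pi_r$ fixes $\psi_r(1)$ in the first case and $\psi_r(p^{\kappa-1})$ in the second. So (\ref{odd}) holds for natural bijections. It holds for all bijections if $b$ is even, since $b-1$ is odd. It also holds for all bijections if $b=3$, since $\pi_r$ is then the identity.

\head{Theorem 1.} {\it For every uniformly distributed digital sequence satisfying (\ref{odd}), the box $[0,\gamma_1)\times\dots\times[0,\gamma_s)$ is a BRS if and only if $\gamma_1,\dots,\gamma_s$ are $b$-adic.

If (\ref{odd}) is dropped, these boxes remain bounded remainder sets. In any other anchored box of bounded remainder, exactly one $\gamma_i$ is not $b$-adic, and $2\gamma_i$ is $b$-adic.}
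\medskip

Over a field, condition (\ref{odd}) is also necessary.

\head{Theorem 2.} {\it {\rm(i)} Let $R=\FF_b$, and let $(\psi_r)$ violate (\ref{odd}); such bijections exist for every prime $b\ge5$. Then $[0,1/2)\times[0,2/b)$ is a BRS for some digital $(1,2)$-sequence built with these $\psi_r$, although $1/2$ is not $b$-adic.

{\rm(ii)} For $b=5$ there is such an example in which $\psi_r=\eta_{i,j}^{-1}=\psi$ for a single bijection $\psi$, and every matrix column has finitely many nonzero entries.}
\medskip

The next result is an analogue of Kesten's theorem.

\head{Theorem 3.} {\it Consider any uniformly distributed digital sequence.

{\rm(i)} Every Jordan measurable BRS has $b$-adic measure.

{\rm(ii)} Suppose that infinitely many $\pi_r$ have a fixed point, as is the case for natural bijections. Then every box of bounded remainder has $b$-adic side lengths.}
\medskip

By Theorem 1, all $b$-adic side lengths occur. We do not classify the possible positions of the box for a general digital sequence. For the sequences of Theorem B we do this, and we also treat general sets and the rate of growth.

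\head{Theorem 4.} {\it Consider a uniformly distributed digital Kronecker sequence.

{\rm(i)} If $S$ is a Jordan measurable BRS, then for some $m$ it tiles with constant multiplicity under the first $b^m$ digital translations:
\begin{equation}\label{tile}
\sum_{n<b^m}\one_S\big(\eta(x+\Phi(n))\big)=b^m\lambda(S)\quad\mbox{for almost all }x\in G.
\end{equation}
Conversely, a Jordan measurable set satisfying (\ref{tile}) is a BRS, provided that $\bx_n\in\partial S$ for only finitely many $n$.

{\rm(ii)} A box $\prod_i[\alpha_i,\beta_i)$ is a BRS if and only if all $\alpha_i$ and $\beta_i$ are $b$-adic.

{\rm(iii)} If $S$ is a box with side lengths $\gamma_1,\dots,\gamma_s$, then for all $i$ and $m$
\begin{equation}\label{growth}
\sup_{M\ge0}\ \max_{0\le N\le b^m}\Delta(S;M,M+N)\ \ge\ \frac{\lambda(S)}{2b\gamma_i}\sum_{r=1}^m\langle b^r\gamma_i\rangle .
\end{equation}}

The order of magnitude in (\ref{growth}) cannot be improved; see the Remark at the end of the paper.

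Unlike [Le1], we use no Fourier expansion. We show that the discrepancy of a BRS vanishes between certain marked indices, and we study this identity across the carry from $ab^r-1$ to $ab^r$.

Some of the ideas are borrowed. Lemma 2 is a form of the Gottschalk--Hedlund and return word argument of symbolic dynamics (cf.\ [BeCe]). Lemma 3 is an elementary variant of the eigenvalue argument of Furstenberg, Keynes and Shapiro and of Petersen (see [GrLe, \S2]); dynamical models of digital sequences are studied in [HeLi] and [GHL]. The averaging of maxima in the proof of (\ref{growth}) follows Schmidt [Sc].

\section{Notations}

Except in the proof of Theorem 2, $(\bx_n)$ is a fixed uniformly distributed digital sequence and $S$ is Jordan measurable. Integrals and means refer to normalized Haar measure. The map $\eta:G\to[0,1]^s$ is continuous and carries Haar measure to $\lambda$.

Let $G_J$ be the subgroup of $G$ in which the first $J$ digits of every coordinate vanish. Every open subgroup contains some $G_J$, so its index is a unit of $\ZZ[1/b]$.

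The map $c_r(u)=\Phi(\psi_r^{-1}(u)b^r)$ is an additive homomorphism $R\to G$, and $\Phi(n)=\sum_rc_r(\psi_r(a_r(n)))$. In particular,
$$\Phi(Ab^m+n)=\Phi(Ab^m)+\Phi(n)\qquad(0\le n<b^m).$$
We use the subgroups
$$
\Gamma_m=\{\Phi(n)\mid 0\le n<b^m\},\qquad
H_m=\overline{\{\Phi(Ab^m)\mid A\ge0\}},\qquad H=\bigcap_{m}H_m .
$$
As $n$ runs over $[0,b^m)$, the value $\Phi(n)$ takes each element of $\Gamma_m$ equally often. Put $f=\one_S\circ\eta$ and
$$
D(x;M,N)=\sum_{M\le n<N}\big(f(x+\Phi(n))-\lambda(S)\big),\qquad x\in G.
$$

\head{Definition 2.} {\it A point $x\in G$ is {\sf regular} if $\eta(x+\Phi(n))\notin\partial S$ for all $n\ge0$.}
\medskip

The regular points form a set of full measure which is invariant under every $\Gamma_m$. Each function $D(\cdot\,;M,N)$ is constant near a regular point.

Now let $S=[\alpha,\beta)\times S'$ be a box. We split off the first coordinate, writing $G=G^{(1)}\times G'$ and $x=(x^{(1)},x')$, and we use the letter $\eta$ on both factors. For $s=1$ the second factor is a single point. Let $\Sigma$ be the set of those endpoints $\alpha,\beta$ that are not $b$-adic, and put $\iota_\alpha=-1$, $\iota_\beta=1$.

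Each $\sigma\in\Sigma$ equals $\eta(\hat\sigma)$ for a unique $\hat\sigma\in G^{(1)}$. Define
$$h_\sigma(y)=\one_{[0,\sigma)}(\eta(\hat\sigma+y)),\qquad y\in G^{(1)}.$$
This function is locally constant away from $0$, and
\begin{equation}\label{hmean}
\mbox{the mean of $h_\sigma$ on $G^{(1)}_J$ is the fractional part }\{b^J\sigma\}\in(0,1).
\end{equation}
Truncating the endpoints after $J$ digits, we get for all large $J$
\begin{equation}\label{dec}
\one_{[\alpha,\beta)}(\eta(y))=\ell_J(y)+\sum_{\sigma\in\Sigma}\iota_\sigma\,\big(h_\sigma\one_{G_J^{(1)}}\big)(y-\hat\sigma),
\end{equation}
where $\ell_J$ is $G^{(1)}_J$-invariant.

\head{Definition 3.} {\it A point $z\in G$ is {\sf singular} if $z^{(1)}=\hat\sigma$ for some $\sigma\in\Sigma$ and $\eta(z')$ is an interior point of $S'$.}

\section{Proofs}

\head{Lemma 1.} {\it {\rm(a)} Each $H_m$ is open, $\Gamma_m+H_m=G$, and $H_r=c_r(R)+H_{r+1}$. If $O\subseteq G$ is open and nonempty, then $\Gamma_m+O=G$ for large $m$.

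{\rm(b)} A box with $b$-adic endpoints is a BRS.

{\rm(c)} If $x\in H_m$ is regular, there is $A\ge0$ such that
$$D(x;M,N)=\Delta(S;Ab^m+M,Ab^m+N)\qquad(0\le M\le N\le b^m).$$}

\head{Proof.} (a) The sequence meets the interior of every elementary interval, so the $\Phi(n)$ meet every coset of every $G_J$. This gives the last assertion and shows that $H_0=G$. The set $c_r(R)+H_{r+1}\subseteq H_r$ is closed and contains all $\Phi(Ab^r)$, so it equals $H_r$. By induction, $\Gamma_m+H_m=G$. A closed subgroup of finite index is open.

(b) The function $f$ is $G_J$-invariant for some $J$. Choose $m$ with $\Gamma_m+G_J=G$. Then every block $Ab^m\le n<(A+1)b^m$ visits the cosets of $G_J$ equally often, and so has discrepancy zero.

(c) Take $\Phi(Ab^m)$ close enough to $x$. \qed

\head{Lemma 2.} {\it Let $S$ be a BRS and let $\varepsilon>0$. There are integers $k\ge0$ and $M_0\in[0,b^k)$, an open subgroup $U\subseteq H_k$, and a coset $C\subseteq H_k$ of $U$ with the following property. If $x\in H_l$ is regular, and $n<n'$ are multiples of $b^k$ in $[0,b^l)$ such that $x+\Phi(n)$ and $x+\Phi(n')$ lie in $C$, then
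$$|D(x;n+M_0,n'+M_0)|<\varepsilon .$$}

\head{Proof.} Let $\Omega$ be the supremum of $|D(x;M,N)|$ over all $l$, all regular $x\in H_l$ and all $0\le M<N\le b^l$. By Lemma 1(c) it is finite. Choose $k$, a regular $x_0\in H_k$ and $0\le M_0<N_0\le b^k$ such that $D_0=D(x_0;M_0,N_0)$ satisfies $|D_0|>\Omega-\varepsilon$. Choose $U$ so that $D(\cdot\,;M_0,N_0)=D_0$ on $C=x_0+U$.

For $x,n,n'$ as in the statement, the sums over $[n+M_0,n+N_0)$ and over $[n'+M_0,n'+N_0)$ both equal $D_0$. Hence
\begin{align*}
D(x;n+M_0,n'+M_0)&=D(x;n+M_0,n'+N_0)-D_0\\
&=D(x;n+N_0,n'+M_0)+D_0 .
\end{align*}
This number is within $\Omega$ of both $D_0$ and $-D_0$. Its absolute value is therefore at most $\Omega-|D_0|<\varepsilon$. \qed

\head{Lemma 3.} {\it If $S$ is a BRS, then $\lambda(S)$ is $b$-adic.}

\head{Proof.} Apply Lemma 2 with $\varepsilon=1/(6b^2)$. Let $\mathcal N$ be the set of multiples $n\ge0$ of $b^k$ with $\Phi(n)\in C$. It is nonempty; fix $n_0\in\mathcal N$. Taking $l$ large and a regular $x\in H_l\cap U$, we obtain
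$$\langle(n-n_0)\lambda(S)\rangle<\varepsilon\qquad(n\in\mathcal N).$$

There are only finitely many maps $R\to G/U$. So for every large $r$ there are $r_2>r_1>r$ with $c_r\equiv c_{r_1}\equiv c_{r_2}\pmod U$. We may assume $r\ge k$ and $b^r>n_0$. Then for all $u,v\in R$
$$
n_0+\psi_r^{-1}(u+v)b^r+\psi_{r_1}^{-1}(-u)b^{r_1}+\psi_{r_2}^{-1}(-v)b^{r_2}\in\mathcal N .
$$
With $\vartheta_j(u)=\psi_j^{-1}(u)b^j\lambda(S)$, this gives
$\langle\vartheta_r(u+v)+\vartheta_{r_1}(-u)+\vartheta_{r_2}(-v)\rangle<\varepsilon$.
Using the pairs $(u,v)$, $(u,0)$ and $(0,v)$, we get
$$\langle\vartheta_r(u+v)-\vartheta_r(u)-\vartheta_r(v)\rangle<3\varepsilon .$$
Take $u=\psi_r(1)$ and sum over $v\in R$. It follows that $\langle b^{r+1}\lambda(S)\rangle<1/(2b)$ for all large $r$. Since $\langle bx\rangle=b\langle x\rangle$ whenever $\langle x\rangle<1/(2b)$, these distances must be zero. \qed

\head{Lemma 4.} {\it Let $S$ be a BRS. There are $m$ and a locally constant function $\mu:H_m\to\{0,\dots,b^m-1\}$ with the following property. Put
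$$P(x)=D(x;0,\mu(x)),\qquad Q(x)=D(x;\mu(x),b^m),$$
and let $p_{r,a}=\Phi(ab^r)$, $q_{r,a}=\Phi(ab^r-b^m)$. Then for all $r\ge m$, $1\le a<b$ and regular $y\in H_{r+1}$,
\begin{equation}\label{carry}
Q(y+q_{r,a})+P(y+p_{r,a})=0 .
\end{equation}}

\head{Proof.} By Lemma 3, $\lambda(S)$ is rational. Apply Lemma 2 with $\varepsilon$ equal to the reciprocal of its denominator. The sums estimated in that lemma are then zero.

Choose $m\ge k$ so that the $\Phi(n)$ with $b^k\mid n$ and $n<b^m$ meet all cosets of $U$ in $H_k$. For $x\in H_m$, let $n(x)$ be the least such $n$ with $x+\Phi(n)\in C$, and put $\mu(x)=n(x)+M_0$. Now (\ref{carry}) is Lemma 2 for the point $y$, with $l=r+1$ and
$$n=ab^r-b^m+n(y+q_{r,a}),\qquad n'=ab^r+n(y+p_{r,a}).$$
This proves the lemma. \qed

\head{Lemma 5.} {\it Let $S=[\alpha,\beta)\times S'$ be a box, and let $z_1,\dots,z_d\in G$ with $z_1$ singular. Suppose that $\sum_lf(x+z_l)$ is almost everywhere constant near $x=0$. Then $\Sigma=\{\alpha,\beta\}$, both $\hat\alpha$ and $\hat\beta$ occur among the $z_l^{(1)}$, and $\beta-\alpha$ is $b$-adic.}

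\head{Proof.} Average the sum over $x'\in G'_J$, with $J$ large. Let $w_l\ge0$ be the mean of $\one_{S'}\circ\eta$ on $z_l'+G_J'$. Then $w_1>0$. Let $k_\sigma$ be the sum of those $w_l$ for which $z^{(1)}_l=\hat\sigma$. By (\ref{dec}), the function $\sum_{\sigma\in\Sigma}\iota_\sigma k_\sigma h_\sigma$ is almost everywhere constant on some $G^{(1)}_{J'}$.

At least one $k_\sigma$ is positive. By (\ref{hmean}), no $h_\sigma$ is almost everywhere constant on this subgroup. Hence $\Sigma=\{\alpha,\beta\}$ and $k_\alpha,k_\beta>0$. The two-valued functions $k_\alpha h_\alpha$ and $k_\beta h_\beta$ differ by a constant, so $h_\alpha=h_\beta$ almost everywhere on $G^{(1)}_{J'}$. Now (\ref{hmean}) gives $\{b^{J'}\alpha\}=\{b^{J'}\beta\}$. \qed
\medskip

With $m$ from Lemma 4, put $e_r=\Phi(b^r-b^m)$ for $r\ge m$. Then $e_{r+1}=e_r+c_r(\psi_r(b-1))$, so the cosets $e_r+H_r$ decrease. Their intersection $H^*$ is a coset of $H$. Also $q_{r,a}=e_r+c_r(\psi_r(a-1))$. By (\ref{pi}), we get
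\begin{equation}\label{pq}
p_{r,a}=c_r(u),\qquad q_{r,a}=e_{r+1}+c_r(\pi_r(u)),\qquad\mbox{where }u=\psi_r(a).
\end{equation}

\head{Lemma 6.} {\it Let the box $S=[\alpha,\beta)\times S'$ be a BRS, and suppose that $\beta-\alpha$ is not $b$-adic. Take $m$ and $\mu$ from Lemma 4.

{\rm(a)} Let $x\in H_m$ and $0\le n<b^m$, and suppose that $x+\Phi(n)$ is singular. Then $x\in H$ if $n<\mu(x)$, and $x\in H^*$ if $n\ge\mu(x)$.

{\rm(b)} We have $c_r(u)\notin H_{r+1}$ for $r\ge m$ and $u\ne0$. Thus $[H_r:H_{r+1}]=b$.

{\rm(c)} We have $\{0\}\times G_J'\subseteq H$ for large $J$.}

\head{Proof.} (a) Let $n<\mu(x)$, and suppose that $x=y_0+p_{r,a}$ for some $r\ge m$, $1\le a<b$ and $y_0\in H_{r+1}$. For $y$ near $y_0$, both values of $\mu$ in (\ref{carry}) are constant. The left side of (\ref{carry}) is then a constant plus a sum $\sum_lf(y-y_0+z_l)$, and one of the $z_l$ is the singular point $x+\Phi(n)$. This contradicts Lemma 5. By (\ref{pq}), we conclude that
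\begin{equation}\label{av1}
x\notin c_r(u)+H_{r+1}\qquad(r\ge m,\ u\ne0).
\end{equation}
Since $H_r=c_r(R)+H_{r+1}$, induction gives $x\in H_r$ for all $r$.

For $n\ge\mu(x)$, the same argument with $q_{r,a}$ gives
\begin{equation}\label{av2}
x\notin e_{r+1}+c_r(u)+H_{r+1}\qquad(r\ge m,\ u\ne0).
\end{equation}
Since $e_m=0$ and $e_r+H_r=e_{r+1}+c_r(R)+H_{r+1}$, induction gives $x\in H^*$.

(b) The set $\Sigma$ is nonempty, so singular points exist. By Lemma 1(a), each of them has the form considered in (a). Compare $x\in H_{r+1}$ with (\ref{av1}), or $x\in e_{r+1}+H_{r+1}$ with (\ref{av2}).

(c) By (a), the singular points lie in finitely many cosets of $H$. Fixing $\sigma\in\Sigma$, we see that a nonempty open subset of $G'$ is covered by finitely many cosets of the closed subgroup $\{x'\mid(0,x')\in H\}$. This subgroup has positive measure in $G'$, and so it is open. \qed

\head{Proposition.} {\it Let the box $S=[\alpha,\beta)\times S'$ be a BRS, and suppose that $\gamma=\beta-\alpha$ is not $b$-adic. Then:

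{\rm(a)} all side lengths of $S'$ are $b$-adic;

{\rm(b)} if $r$ is large and $d$ is the length of a cycle of $\pi_r$, then $d\gamma$ is $b$-adic;

{\rm(c)} if $\alpha=0$, then $2\gamma$ is $b$-adic, and for large $r$ all cycles of $\pi_r$ have even length.}

\head{Proof.} If a second side length were not $b$-adic, Lemma 6(c) for the two coordinates would give $G_J\subseteq H$ for some $J$. This contradicts Lemma 6(b), and (a) follows.

Fix $J$ so large that (\ref{dec}) and Lemma 6(c) hold, that $W=G_J$ lies in $H_m$, and that $\mu$ is $W$-invariant. By compactness, there is $r_0\ge m$ with $H_{r_0}\subseteq H+W$. For $\sigma\in\Sigma$ put
$$g_\sigma(x)=h_\sigma(x^{(1)})\one_W(x),$$
and let $\bar g_\sigma(r,u)$ be the mean of $g_\sigma$ on $c_r(u)+H_{r+1}$.

\smallskip
{\it Step 1.} We show that there are numbers $k_\sigma,k_\sigma^*\ge0$, $K>0$ and $\rho$ such that $k_\sigma+k^*_\sigma=K$ for each $\sigma\in\Sigma$, and
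\begin{equation}\label{main}
\sum_{\sigma\in\Sigma}\iota_\sigma\big(k_\sigma\bar g_\sigma(r,u)+k^*_\sigma\bar g_\sigma(r,\pi_r(u))\big)=K\rho\qquad(r\ge r_0,\ u\ne0).
\end{equation}

Consider the cosets of $G'_J$ on which $\one_{S'}\circ\eta$ has positive mean. In each of them choose one point $z'$ with $\eta(z')$ interior to $S'$, and denote the mean by $w(z')$. By (\ref{dec}), the average of $f$ over translations by $\{0\}\times G_J'$ is a $W$-invariant function plus
$$\sum_{\sigma,z'}\iota_\sigma w(z')\,g_\sigma\big(x-(\hat\sigma,z')\big).$$
Let $\bar P,\bar Q$ be the averages of $P,Q$ over the same translations. Recall that $\mu$ is $W$-invariant and that $g_\sigma$ is supported in $W\subseteq H_m$. Hence, on $H_m$, each of $\bar P,\bar Q$ is a $W$-invariant function plus a sum of terms
\begin{equation}\label{term}
\iota_\sigma w(z')\,g_\sigma(x-\zeta),\qquad \zeta=(\hat\sigma,z')-\Phi(n).
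\end{equation}
There is one term for each triple $(\sigma,z',n)$ with $0\le n<b^m$ and $\zeta\in H_m$. It belongs to $\bar P$ if $n<\mu(\zeta)$, and to $\bar Q$ otherwise. By Lemma 6(a), $\zeta\in H$ in the first case and $\zeta\in H^*$ in the second.

For each $\sigma$, let $k_\sigma$ and $k_\sigma^*$ be the sums of the weights $w(z')$ over its terms in $\bar P$ and in $\bar Q$, respectively. For fixed $(\sigma,z')$, exactly $b^m/[G:H_m]$ values of $n$ give $\zeta\in H_m$. So $K=k_\sigma+k_\sigma^*$ is positive and does not depend on $\sigma$.

Now average (\ref{carry}) over $y\in H_{r+1}$, where $r\ge r_0$ and $u=\psi_r(a)$. Since $\{0\}\times G'_J\subseteq H_{r+1}$, we may replace $P,Q$ by $\bar P,\bar Q$. We have
$$p_{r,a}+H_{r+1}+W=H+W,\qquad q_{r,a}+H_{r+1}+W=H^*+W .$$
Thus the $W$-invariant parts contribute a number independent of $r$ and $a$, which we denote by $-K\rho$. By (\ref{pq}), the mean of $g_\sigma(x-\zeta)$ on $p_{r,a}+H_{r+1}$ is $\bar g_\sigma(r,u)$ when $\zeta\in H$. Its mean on $q_{r,a}+H_{r+1}$ is $\bar g_\sigma(r,\pi_r(u))$ when $\zeta\in H^*$. Adding the terms (\ref{term}) gives (\ref{main}).

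\smallskip
{\it Step 2.} The function $g_\sigma$ is integer-valued, and it is locally constant outside $\{0\}\times G_J'\subseteq H$. So its integral over any compact open set disjoint from $H$ is $b$-adic. By Lemma 6(b),
\begin{equation}\label{adic}
\bar g_\sigma(r,u)\in\ZZ[1/b]\qquad(r\ge r_0,\ u\ne0).
\end{equation}

Let $g=\sum_\sigma\iota_\sigma g_\sigma$. Summing (\ref{main}) over $u\ne0$, we see that $g$ has mean $\rho$ on $H_r\setminus H_{r+1}$ for every $r\ge r_0$. By Lemma 6(b), $H$ has measure zero, so $g$ has mean $\rho$ on $H_{r_0}$. Using (\ref{hmean}), we obtain the following congruences modulo the additive group $\ZZ[1/b]$:
$$
\frac{\rho}{[G:H_{r_0}]}=\int_{H_{r_0}}g\ \equiv\ \int_Gg=b^{-sJ}\sum_{\sigma\in\Sigma}\iota_\sigma\{b^J\sigma\}\ \equiv\ b^{J-sJ}\gamma .
$$
Therefore, for every integer $d$,
\begin{equation}\label{rho}
d\rho\in\ZZ[1/b]\iff d\gamma\in\ZZ[1/b].
\end{equation}

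{\it Step 3.} Sum (\ref{main}) over a cycle of $\pi_r$ of length $d$, and divide by $K$. This expresses $d\rho$ as a sum of numbers $\pm\bar g_\sigma(r,u)$. Now (\ref{adic}) and (\ref{rho}) give (b).

If $\alpha=0$, then $\Sigma=\{\beta\}$. Put $\xi(u)=\bar g_\beta(r,u)-\rho$. By (\ref{adic}) and (\ref{rho}), $\xi(u)\ne0$ for $u\neq0$. Equation (\ref{main}) becomes
$$k_\beta\,\xi(u)=-k_\beta^*\,\xi(\pi_r(u)).$$
Summing absolute values over $u\ne0$ gives $k_\beta=k^*_\beta=K/2$. Thus $\xi(\pi_r(u))=-\xi(u)$, and every cycle has even length. Finally, $2\rho=\bar g_\beta(r,u)+\bar g_\beta(r,\pi_r(u))$ is $b$-adic, and hence so is $2\gamma$. \qed

\head{Completion of the proofs of Theorems 1 and 3.}
The Proposition applies to any coordinate in place of the first. Theorem 1 follows from Lemma 1(b) and parts (a) and (c) of the Proposition. Theorem 3(i) is Lemma 3. Theorem 3(ii) follows from part (b) with $d=1$. \qed

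\head{Proof of Theorem 2.}
Write $\nu_r=\psi_r(a_r(n))$, so that $n(z)=\sum_r\nu_rz^r$. In both examples, $y^{(2)}_{n,1}$ is a nonzero multiple of $\nu_0$. For $j\ge2$ we let $y^{(2)}_{n,j}$ be the coefficient of $(z-1)^{j-2}$ in $n(z)$, as in Faure's sequence, and we take $\eta_{2,j}(0)=0$.

To obtain a $(1,2)$-sequence it suffices to check the following. Whenever $d_1+d_2=m-1$, the digits $y^{(i)}_{n,j}$ with $j\le d_i$ are independent linear forms in $\nu_0,\dots,\nu_{m-1}$.

Below, if $n$ is a positive multiple of $b$, then $r\ge1$ denotes the position of its lowest nonzero digit, and $u=\psi_r(a_r(n))$.

\smallskip
(i) For some $r_0\ge1$ and all $r\ge r_0$, the cycles of $\pi_r$ have even length. Hence $b=2k+1$ is odd, and $1/2=0.kkk\ldots$ in base $b$. Choose $k$-element sets $B_r\subset\FF_b\setminus\{0\}$ such that $\pi_r(B_r)\cap B_r=\emptyset$ for $r\ge r_0$. Put
$$
y^{(1)}_{n,j}=\nu_j-\frac{\psi_j(b-1)}{\psi_{j-1}(b-1)}\,\nu_{j-1},\qquad y^{(2)}_{n,1}=\nu_0 .
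$$
Choose the output bijections so that
$$\eta_{1,j}(0)=k,\quad \eta_{1,j}(B_j)=\{0,\dots,k-1\},\quad \eta_{2,1}(0)=0,\quad \eta_{2,1}(\psi_0(b-1))=1.$$

The forms $\nu_0,y^{(1)}_{n,1},\dots,y^{(1)}_{n,d_1}$ are coordinates of the residue of $n(z)$ modulo $z^{d_1+1}$. The remaining forms are coordinates of its residue modulo $(z-1)^{\max(d_2-1,0)}$. These moduli are coprime and have total degree at most $m$. By the Chinese remainder theorem, we have a $(1,2)$-sequence.

Let $S=[0,1/2)\times[0,2/b)$. We have $x^{(2)}_n<2/b$ exactly when $n\equiv0$ or $-1\pmod b$. Let $n$ be a positive multiple of $b$. Then $y^{(1)}_{n,j}=y^{(1)}_{n-1,j}=0$ for $j<r$, while $y^{(1)}_{n,r}=u$ and $y^{(1)}_{n-1,r}=\pi_r(u)$. Hence
$$\one_S(\bx_n)+\one_S(\bx_{n-1})=\one_{B_r}(u)+\one_{B_r}(\pi_r(u)).$$
The right side equals $1$ if $r\ge r_0$, so it is periodic in $n$ with period $b^{r_0}$. For each $r$, its mean over $u\ne0$ is $1$. Thus $S$ contains $N/b+O(1)$ of the first $N$ terms, and $\lambda(S)=1/b$.

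For a prime $b=2k+1\ge5$, let every $\psi_r$ have the successive values
$$0,\ k+1,\ k,\quad 1,\ k+2,\quad 2,\ k+3,\quad\dots,\quad k-1,\ 2k .$$
Then $\pi_r(\psi_r(a))=\psi_r(a-1)+1$, and $\pi_r$ interchanges the sets $\{1,\dots,k\}$ and $\{k+1,\dots,2k\}$. So (\ref{odd}) fails.

\smallskip
(ii) For $b=5$, let $\psi$ have the successive values $0,3,2,1,4$. Then every $\pi_r$ equals $\pi=(1\,3)(2\,4)$. Working in $\FF_5$, put $T_j(n)=\sum_{l\ge j}2^l(\nu_l-\nu_{l-1})$ for $j\ge1$, and
$$
y^{(1)}_{n,1}=T_1(n),\qquad y^{(1)}_{n,j+1}=T_j(n)+3(\nu_j-\nu_{j-1}),\qquad y^{(2)}_{n,1}=2\nu_0 .
$$
Each $\nu_r$ occurs in only finitely many digits. We have $T_1(n)=-\nu_0-n(z)|_{z=2}$. So for $d_1\ge1$, the forms $\nu_0,y^{(1)}_{n,1},\dots,y^{(1)}_{n,d_1}$ are coordinates of the residue of $n(z)$ modulo $z^{d_1}(z-2)$. As in (i), we get a $(1,2)$-sequence.

The first digit of $x_n^{(2)}$ is $0$ for $n\equiv0\pmod5$, is $1$ for $n\equiv4\pmod5$, and is at least $2$ otherwise. Let $n$ be a positive multiple of $5$. Then $y^{(1)}_{n,j}=T_1(n)$ for $j\le r$, and $y^{(1)}_{n,r+1}=T_1(n)+3u$. The same holds for $n-1$, with $\pi(u)$ in place of $u$.

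Note that $1/2=0.222\ldots$, that $\psi(2)=2$, and that $\psi^{-1}(2+3u)<2$ exactly when $u\in\{1,2\}$. For $B=[2/5,1/2)\times[0,2/5)$ we therefore have
\begin{align*}
\bx_n\in B&\iff T_1(n)=2\ \mbox{ and }\ u\in\{1,2\},\\
\bx_{n-1}\in B&\iff T_1(n-1)=2\ \mbox{ and }\ u\in\{3,4\}.
\end{align*}
The sums $T_1(n)$ and $T_1(n-1)$ differ only in the terms $l=r$ and $l=r+1$. Hence
$$
T_1(n)-T_1(n-1)=2^r(u-\pi(u))+2^{r+1}(\pi(u)-1-u)=2^r(\pi(u)-u-2).
$$
This vanishes for $u\in\{1,2\}$. So $B$ contains exactly one of $\bx_{n-1},\bx_n$ if $T_1(n-1)=2$, and neither of them otherwise.

The same is true of the elementary interval $E=[2/5,3/5)\times[1/5,2/5)$. No other terms lie in $B$ or $E$, and $\lambda(B)=\lambda(E)=1/25$. By Lemma 1(b), $E$ is a BRS, and hence so are $B$ and $[0,2/5)^2\cup B=[0,1/2)\times[0,2/5)$. \qed

\head{Proof of Theorem 4.}
The series $1,z^mL_1,\dots,z^mL_s$ are linearly independent over $\FF_b[z]$. By Theorem A and Lemma 1(a), applied to these series, $H_m=G$ for every $m$. Thus Lemma 1(c) holds at every regular point. Put $F_m(x)=D(x;0,b^m)$. This function is $\Gamma_m$-invariant and has integral zero.

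\smallskip
(i) Let $S$ be a BRS, and let $\Omega<\infty$ be the supremum of $D(x;0,N)$ over regular $x$ and $N\ge0$. Choose $N_0$ and a nonempty open set $O$ on which $D(\cdot\,;0,N_0)>\Omega-1/2$. Let $m$ be so large that $b^m\ge N_0$ and $\Gamma_m+O=G$. Given a regular $x$, choose $v\in\Gamma_m$ with $x+v+\Phi(b^m)\in O$. Then
\begin{align*}
\Omega\ge D(x+v;0,b^m+N_0)&=F_m(x)+D(x+v+\Phi(b^m);0,N_0)\\
&>F_m(x)+\Omega-1/2 .
\end{align*}
The same argument applies to $-D$. So for large $m$ we have $|F_m|<1/2$ at all regular points. The values of $F_m$ differ by integers and its integral is zero. Hence $F_m=0$ almost everywhere, which is (\ref{tile}).

Conversely, assume (\ref{tile}). If the block $Ab^m\le n<(A+1)b^m$ has no term on $\partial S$, then $F_m$ is constant near $\Phi(Ab^m)$, and so it vanishes there. Thus all but finitely many blocks have discrepancy zero.

\smallskip
(ii) Sufficiency is Lemma 1(b). Suppose that a box is a BRS and that an endpoint of its first side $[\alpha,\beta)$ is not $b$-adic. Take a singular point $x_0$. By (\ref{tile}), Lemma 5 applies to the points $x_0+\Phi(n)$ with $n<b^m$. So $\beta-\alpha$ is $b$-adic, and $\hat\beta-\hat\alpha=\pm\Phi(n)^{(1)}$ for some $n\ge1$.

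The digits of $\alpha$ and $\beta$ agree from some place on. Hence $n(z)L_1$ has only finitely many nonzero coefficients, and $L_1\in\FF_b(z)$. This contradicts Theorem A. The other sides are treated in the same way.

\smallskip
(iii) Let $X_r(x)=\max_{0\le N\le b^r}D(x;0,N)\ge0$, and let $Y_r(x)=F_r(x)+X_r(x+\Phi(b^r))$. Then $X_{r+1}\ge\max(X_r,Y_r)$ and $\int Y_r=\int X_r$. The average of $Y_r-X_r$ over translations by $\Gamma_{r+1}$ is $F_{r+1}/b$. Therefore
$$
\int_G X_{r+1}\ \ge\ \int_G X_r+\frac12\int_G|Y_r-X_r|\ \ge\ \int_G X_r+\frac1{2b}\int_G|F_{r+1}| .
$$
Integrating $F_r$ over all coordinates except the $i$th gives $\lambda(S)/\gamma_i$ times a number in $\ZZ-b^r\gamma_i$. So $\int|F_r|\ge\lambda(S)\gamma_i^{-1}\langle b^r\gamma_i\rangle$. Sum over $r$, choose a regular $x$ with $X_m(x)\ge\int X_m$, and apply Lemma 1(c). This proves (\ref{growth}). \qed

\head{Remark.} Let $S=[0,\gamma)$, and let $(\bx_n)$ be a $(t,1)$-sequence. One example is a digital Kronecker sequence for which the partial quotients of $L_1$ have bounded degrees (see [LaNi]).

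Round $\gamma$ successively to the nearest multiples of $1,b^{-1},\dots,b^{-m}$. This writes $\one_S$ as a constant plus a signed sum of indicators of intervals. There are at most $(b+1)\sum_{r=0}^m\langle b^r\gamma\rangle$ elementary intervals, and one further interval contained in an elementary interval of length $b^{-m}$. Each contributes at most $2b^t$ to $|\Delta(S;M,M+N)|$ when $N\le b^m$. So the left side of (\ref{growth}) is $O_{b,t}(1+\sum_{r=1}^m\langle b^r\gamma\rangle)$ for every $\gamma$.

\end{document}
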